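\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm,fullpage}
\usepackage[boxed,linesnumbered,noend,noline]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KL}[2]{D_{\mathrm{KL}}\left(#1\,\|\,#2\right)}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vN}{\bm N}
\newcommand{\vP}{\bm P}
\newcommand{\vS}{\bm S}
\newcommand{\vU}{\bm U}
\newcommand{\SIGMA}{\bm\sigma}
\newcommand{\PD}{V_{0,\mathrm{PD}}}
\newcommand{\COMP}{\texttt{COMP}}
\newcommand{\DD}{\texttt{DD}}

\begin{document}

\title{A short proof of the bounds for noisy group testing with constant tests per item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In group testing one looks for the few infected members of a large population by testing pools of individuals. Gebhard, Johnson, Loick and Rolvien determined how many tests suffice for the noisy \COMP\ and \DD\ algorithms when every individual joins the same number of tests and the results pass through an arbitrary binary channel. We give a short proof of both of their bounds, with the same constants and for the whole range of parameters. The proof compares the tests of a single individual with independent tests, and it handles the second step of \DD\ by symmetry. The only concentration inequality it needs is the Chernoff bound for the binomial distribution.
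\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Among $n$ individuals, $k$ carry an infection, and we want to find out which ones. Dorfman \cite{Dorfman} observed that tests can be saved by pooling samples, since an ideal test of a pool is positive exactly when some member is infected. Real tests make mistakes in both directions, and often all pools have to be fixed in advance. This leads to noisy non-adaptive group testing, which is surveyed in \cite{AJS}.

Gebhard, Johnson, Loick and Rolvien \cite{GJLR} proved explicit guarantees for two elementary algorithms in this setting. They use the constant-column design, in which all individuals join equally many tests. The tests of this design are dependent, and much of their proof is spent on that dependence. The purpose of this paper is to show that two short lemmas take care of it.

\subsection{Related Work}

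\subsubsection{Noiseless Group Testing}
The algorithms \COMP\ and \DD\ were analysed in \cite{Chan} and \cite{ABJ} for the Bernoulli design, where all memberships are independent. Johnson, Aldridge and Scarlett \cite{JAS} showed that both need fewer tests when each individual draws a fixed number of tests with replacement; see also \cite{CGHL}. Their analysis of \DD\ first counts the tests in which an infected individual is the only infected one. It then uses that the healthy individuals who survive the first step are spread uniformly over the positive tests. We borrow this plan, and Lemma~\ref{lem:sym} is a noisy version of its second half.

\subsubsection{Noisy Group Testing}
Noisy \COMP\ goes back to \cite{Chan}. Scarlett and Johnson \cite{SJ} introduced noisy \DD\ and analysed it for the Bernoulli design. The division into four error events, one for each step and each infection status, is theirs. The bounds for the constant-column design are from \cite{GJLR}, which contains the only earlier proof that we know of. Later work found sharp thresholds by means of other decoders \cite{CS} and of spatially coupled designs \cite{SPEX}. Those results do not give guarantees for \COMP\ or \DD.

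\subsection{Contribution}
We reprove Theorems 2.1 and 2.2 of \cite{GJLR}. The original argument uses McDiarmid's inequality to pin down the number of truly negative tests, and from there the numbers of flipped and unflipped tests. A balls-into-bins estimate and a second application of McDiarmid's inequality control the tests that the first step of \DD\ empties. Three neighbourhood counts are then approximated in total variation by hypergeometric laws, whose tails give the bounds. We replace all of this by two observations.

\begin{itemize}
\item Any pattern that the tests of one individual can show is at most $e^{o(\Delta)}$ times as likely as it would be for independent tests, where $\Delta$ is the number of tests per individual (Lemma~\ref{lem:comp}). This follows from revealing the tests in a suitable order. The error is multiplicative, so it does no harm in a union bound over the population.
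\item The positive tests that contain a healthy survivor of the first step form a uniformly random set, given its size (Lemma~\ref{lem:sym}). That this set is a small part of the positive tests follows from Markov's inequality and a count of disjoint sets.
\end{itemize}

What remains are binomial tail bounds. For the last of these we keep the two-stage calculation of \cite{GJLR}, with binomial in place of hypergeometric variables. Bounding probabilities by a multiple of those in an independent model is a classical device; see \cite[Section 5.4]{MU} for balls into bins and \cite{DSW} for sampling without replacement. No result from these sources is needed.

\subsection{Test design and notation}\label{sec:design}
Fix $\theta\in(0,1)$ and let $k\sim n^\theta$. The vector $\SIGMA$ of infection statuses has Hamming weight $k$, and it splits the population into the infected set $V_1$ and the healthy set $V_0$. The design is independent of $\SIGMA$, so we treat $\SIGMA$ as fixed.

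There are $m$ tests. Each individual $x$ independently joins a uniformly random set $\partial x$ of exactly $\Delta$ tests, where
\begin{equation}\label{eq:param}
\Delta\sim dm/k
\end{equation}
for a constant $d>0$. This includes the choice $m=ck\log(n/k)$, $\Delta=cd\log(n/k)$ of \cite{GJLR}, with any rounding.

A test is \emph{truly positive} if it has an infected member and \emph{truly negative} otherwise. Let $p,q\ge0$ with $p+q<1$. Independently for each test, a truly negative result is flipped with probability $p$ and a truly positive one with probability $q$. The algorithms see the design and the resulting \emph{displayed} outcomes $\hat\SIGMA$. We write $F^+$ for the set of displayed positive tests, and put
\[
w=e^{-d}p+(1-e^{-d})(1-q)\in(0,1),\qquad\text{so that}\qquad 1-w=e^{-d}(1-p)+(1-e^{-d})q .
\]

An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. Logarithms are natural, and
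\[
\KL rs=r\log\frac rs+(1-r)\log\frac{1-r}{1-s},
\]
with the usual values by continuity on the boundary. We set $\KL rs=\infty$ for $r>1$, and $1/\infty=e^{-\infty}=0$.

\section{Main results}

We first state the two algorithms and their guarantees. Section~\ref{sec:comb} then introduces the counts on which the proofs are based.

\subsection{Bounds for Noisy Group Testing}
The first algorithm uses a single threshold $\alpha$.

\medskip
\begin{algorithm}[H]
Label $x$ healthy if at least $\alpha\Delta$ tests in $\partial x$ are displayed negative.\\
Label everybody else infected.
\caption{Noisy \COMP\ \cite{Chan}}
\end{algorithm}
\medskip

\begin{theorem}[Noisy \COMP, {\cite[Theorem 2.1]{GJLR}}]\label{thm:COMP}
Let $d>0$, $\alpha\in(q,1-w)$ and $\eps>0$, and put
\[
b_1=\frac{\theta}{1-\theta}\,\frac1{d\KL\alpha q},\qquad
b_2=\frac{1}{1-\theta}\,\frac1{d\KL\alpha{1-w}}.
\]
If $m\ge(1+\eps)\max\{b_1,b_2\}\,k\log(n/k)$, then noisy \COMP\ outputs $\SIGMA$ w.h.p.
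\end{theorem}

The second algorithm re-examines the survivors of the first step, using a further threshold $\beta$.

\medskip
\begin{algorithm}[H]
Label $x$ healthy if at least $\alpha\Delta$ tests in $\partial x$ are displayed negative. Call the other individuals \emph{survivors}.\\
Label a survivor infected if it is the only survivor in at least $\beta\Delta$ displayed positive tests.\\
Label the other survivors healthy.
\caption{Noisy \DD\ \cite{SJ}}
\end{algorithm}
\medskip

\begin{theorem}[Noisy \DD, {\cite[Theorem 2.2]{GJLR}}]\label{thm:DD}
Let $d>0$, $\alpha\in(q,1-w)$, $\beta\in(0,e^{-d}(1-q))$ and $\eps>0$, and put
\begin{gather*}
c_1=\frac{\theta}{1-\theta}\,\frac1{d\KL\alpha q},\qquad
c_2=\frac1{d\KL\alpha{1-w}},\qquad
c_3=\frac{\theta}{1-\theta}\,\frac1{d\KL\beta{e^{-d}(1-q)}},\\
c_4=\max_{1-\alpha\le z\le1}\ \frac1{1-\theta}\,
\frac1{d\left(\KL zw+\bm 1\left\{\beta>\frac{ze^{-d}p}{w}\right\}z\,\KL{\frac\beta z}{\frac{e^{-d}p}{w}}\right)}.
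\end{gather*}
If $m\ge(1+\eps)\max\{c_1,c_2,c_3,c_4\}\,k\log(n/k)$, then noisy \DD\ outputs $\SIGMA$ w.h.p.
\end{theorem}

In \cite{GJLR} the bounds are stated after optimising over the parameters, that is, in terms of
\[
m_{\mathrm{COMP}}=\inf_{\alpha,d}\max\{b_1,b_2\}\,k\log(n/k),\qquad
m_{\mathrm{DD}}=\inf_{\alpha,\beta,d}\max\{c_1,c_2,c_3,c_4\}\,k\log(n/k).
\]
To see that $(1+\eps)m_{\mathrm{COMP}}$ and $(1+\eps)m_{\mathrm{DD}}$ tests suffice, apply the theorems with $\eps/2$ and nearly optimal parameters.\footnote{Both infima are positive, because $d\KL\alpha{1-w}\le d\log\frac{1-q}{w}\le-d\log(1-e^{-d})$ is bounded.} Values $z<\beta$ contribute zero to $c_4$ under our conventions, which is the strongest reading of that formula.

\subsection{The combinatorics of the noisy group testing algorithms}\label{sec:comb}
Call a test $a\in\partial x$ \emph{free} for $x$ if none of its members other than $x$ is infected. We attach three counts to each individual $x$:
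\begin{itemize}
\item $\vN_x$ is the number of displayed negative tests in $\partial x$;
\item $\vP_x$ is the number of displayed positive tests in $\partial x$ that contain no survivor other than $x$;
\item $\vS_x$ is the number of displayed positive tests in $\partial x$ that are free for $x$.
\end{itemize}

\subsubsection{The noisy \COMP\ algorithm}
The survivors are the individuals with $\vN_x<\alpha\Delta$. So \COMP\ is correct precisely when all infected individuals survive and the set
\[
\PD=\{x\in V_0:\vN_x<\alpha\Delta\}
\]
of healthy survivors is empty.

\subsubsection{The noisy \DD\ algorithm}
The second step compares $\vP_x$ with $\beta\Delta$. This count depends on the fate of all individuals who share a test with $x$, so we work with $\vS_x$ instead. Let $\vU$ be the set of displayed positive tests that contain a member of $\PD$. If all infected individuals survive, then
\begin{equation}\label{eq:sandwich}
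\vP_x\le\vS_x\quad\text{for all }x,\qquad\qquad
\vP_x\ge\vS_x-|\partial x\cap\vU|\quad\text{for all }x\in V_1 .
\end{equation}
Indeed, a test with no other survivor is then free for $x$. Conversely, a displayed positive test that is free for $x$ and lies outside $\vU$ contains no other survivor, whether infected or healthy.

\appendix

\section*{Appendix}
Appendix~\ref{app:ground} reduces the study of $(\vN_x,\vS_x)$ to independent tests. Theorem~\ref{thm:COMP} is deduced in Appendix~\ref{app:COMP}. In Appendix~\ref{app:DD} we bound the term $|\partial x\cap\vU|$ in \eqref{eq:sandwich} and prove Theorem~\ref{thm:DD}. Since $b_2,c_2>0$, the hypothesis of either theorem gives $\Delta=\Omega(\log n)$. We assume this throughout, and we take $n$ to be large.

\section{Groundwork}\label{app:ground}

We use the Chernoff bound in the following form.

\begin{lemma}[{\cite[Theorem 1]{Hoeffding}}]\label{lem:chernoff}
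Let $\bm X\sim\Bin(\ell,s)$. Then $\pr(\bm X\ge r\ell)\le e^{-\ell\KL rs}$ for $r\ge s$, and $\pr(\bm X\le r\ell)\le e^{-\ell\KL rs}$ for $0\le r\le s$.
\end{lemma}

Fix an individual $x$. In the \emph{independent model}, denoted by $\pr^*$, each of the $\Delta$ tests of $x$ is free with probability $e^{-d}$, independently of the others. As in the actual design, a test is truly negative if and only if it is free and $x$ is healthy, and the noise is applied as in Section~\ref{sec:design}. Thus the tests fall independently into three classes, with the following probabilities.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 &\text{displayed negative}&\text{displayed positive, free}&\text{displayed positive, not free}\\\hline
x\in V_1& q & e^{-d}(1-q) & (1-e^{-d})(1-q)\\
x\in V_0& 1-w & e^{-d}p & (1-e^{-d})(1-q)
\end{array}
\end{equation}
The first two classes are counted by $\vN_x$ and $\vS_x$.

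\begin{lemma}\label{lem:comp}
Uniformly over all individuals $x$ and all sets $E\subseteq\mathbb Z^2$,
\[
\pr\big((\vN_x,\vS_x)\in E\big)\le e^{o(\Delta)}\,\pr^*\big((\vN_x,\vS_x)\in E\big).
\]
\end{lemma}

\begin{proof}
Condition on $\partial x$ and fix $B\subseteq\partial x$. Go through the tests of $\partial x$ one at a time, \emph{starting with those in $B$}, and reveal which of the $k-1$ or $k$ individuals in $V_1\setminus\{x\}$ they contain. After $j<\Delta$ steps these individuals join the next test independently, and one who has been seen $s$ times does so with probability $(\Delta-s)/(m-j)$. This probability is always at most $\Delta/(m-\Delta)$. While all revealed tests are free we have $s=0$, so it is then at least $\Delta/m$. Hence
\[
\pr\big(\text{the set of free tests is }B\mid\partial x\big)\le
\left[\Big(1-\frac\Delta m\Big)^{k-1}\right]^{|B|}
\left[1-\Big(1-\frac\Delta{m-\Delta}\Big)^{k}\right]^{\Delta-|B|}.
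\]
By \eqref{eq:param}, the two square brackets tend to the positive constants $e^{-d}$ and $1-e^{-d}$. So the right-hand side is at most $(1+o(1))^\Delta=e^{o(\Delta)}$ times the probability of $B$ in the independent model. Given the set of free tests, $(\vN_x,\vS_x)$ has the same law in both models. Summing over $B$ proves the lemma.
\end{proof}

All the constants $b_i$ and $c_i$ enter the proofs in the same way. For any constants $\lambda,\eps>0$ and $D\in(0,\infty]$,
\begin{equation}\label{eq:rate}
m\ge(1+\eps)\,\frac{\lambda}{1-\theta}\,\frac1{dD}\,k\log(n/k)
\qquad\Longrightarrow\qquad e^{-\Delta D+o(\Delta)}=o(n^{-\lambda}).
\end{equation}
This holds because \eqref{eq:param} and $\log(n/k)\sim(1-\theta)\log n$ give $\Delta D\ge(1+\eps-o(1))\lambda\log n$.

\section{Proof of \COMP\ bound, Theorem \ref{thm:COMP}}\label{app:COMP}

By \eqref{eq:table}, the law of $\vN_x$ under $\pr^*$ is $\Bin(\Delta,q)$ for infected $x$ and $\Bin(\Delta,1-w)$ for healthy $x$. As $q<\alpha<1-w$, Lemmas~\ref{lem:chernoff} and~\ref{lem:comp} yield
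\begin{align}
\pr(\vN_x\ge\alpha\Delta)&\le e^{-\Delta\KL\alpha q+o(\Delta)}&&\text{for }x\in V_1,\label{eq:t1}\\
\pr(\vN_x<\alpha\Delta)&\le e^{-\Delta\KL\alpha{1-w}+o(\Delta)}&&\text{for }x\in V_0.\label{eq:t2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:COMP}]
Apply \eqref{eq:rate} with $\lambda=\theta$ for $b_1$ and with $\lambda=1$ for $b_2$. The probabilities in \eqref{eq:t1} and \eqref{eq:t2} are then $o(1/k)$ and $o(1/n)$, respectively. By the union bound, w.h.p.\ nobody is mislabelled.
\end{proof}

\section{Proof of \DD\ bound, Theorem \ref{thm:DD}}\label{app:DD}

We need two more tail bounds. Put $u=e^{-d}p/w$ and
\[
J=\min_{1-\alpha\le z\le1}\Big\{\KL zw+\bm 1\{\beta>zu\}\,z\,\KL{\beta/z}{u}\Big\}.
\]
Then $c_4=1/((1-\theta)dJ)$, and $J>0$ because $1-\alpha>w$.

\begin{lemma}\label{lem:tails}
For every constant $\beta'\in(0,e^{-d}(1-q))$,
\begin{align}
\pr(\vS_x<\beta'\Delta)&\le e^{-\Delta\KL{\beta'}{e^{-d}(1-q)}+o(\Delta)}&&\text{for }x\in V_1,\label{eq:t3}\\
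\pr(\vN_x<\alpha\Delta,\ \vS_x\ge\beta\Delta)&\le e^{-\Delta J+o(\Delta)}&&\text{for }x\in V_0.\label{eq:t4}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp} we may work under $\pr^*$. For infected $x$ we have $\vS_x\sim\Bin(\Delta,e^{-d}(1-q))$, so \eqref{eq:t3} is the Chernoff bound.

For healthy $x$ we have $\Delta-\vN_x\sim\Bin(\Delta,w)$, and given $\Delta-\vN_x=z\Delta$ we have $\vS_x\sim\Bin(z\Delta,u)$. The event $\vN_x<\alpha\Delta$ forces $z>1-\alpha>w$. For each such $z$, Lemma~\ref{lem:chernoff} gives
\[
\pr^*(\Delta-\vN_x=z\Delta,\ \vS_x\ge\beta\Delta)
\le e^{-\Delta\KL zw}\cdot e^{-\bm 1\{\beta>zu\}\,z\Delta\KL{\beta/z}{u}}\le e^{-\Delta J}.
\]
Summing over the at most $\Delta=e^{o(\Delta)}$ possible values of $z$ gives \eqref{eq:t4}.
\end{proof}

The next lemma says that if $\vU$ is a small part of $F^+$, then it is also a small part of $\partial x$ for every infected $x$.

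\begin{lemma}\label{lem:sym}
For all $\gamma,\eta\in(0,1)$,
\[
\pr\Big(|\vU|\le\gamma|F^+|\ \text{ and }\ |\partial x\cap\vU|\ge\eta\Delta\text{ for some }x\in V_1\Big)\le k\,(2\gamma^\eta)^\Delta .
\]
\end{lemma}

\begin{proof}
Condition on $(\partial x)_{x\in V_1}$ and on $\hat\SIGMA$. Healthy individuals have no influence on $\hat\SIGMA$, so the sets $\partial y$ with $y\in V_0$ remain independent and uniform. Apply to all of them a permutation $\tau$ of the tests that fixes every test outside $F^+$. This preserves their joint law and every $\vN_y$. It therefore preserves $\PD$ and turns $\vU$ into $\tau(\vU)$. Consequently, once we also condition on its size, $\vU$ is a uniformly random subset of $F^+$ of that size.

Suppose that $|\vU|\le\gamma|F^+|$. A given set of $j=\lceil\eta\Delta\rceil$ tests then lies in $\vU$ with conditional probability either zero or
\[
\prod_{i=0}^{j-1}\frac{|\vU|-i}{|F^+|-i}\le\gamma^{j}\le\gamma^{\eta\Delta}.
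\]
A union bound over the $k$ infected individuals $x$ and the at most $2^\Delta$ such subsets of $\partial x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DD}]
Choose a constant $\eta>0$ so small that $\beta'=\beta+\eta$ is below $e^{-d}(1-q)$ and that replacing $\beta$ by $\beta'$ increases $c_3$ by a factor of at most $(1+\eps)/(1+\eps/2)$. Since $\Delta=\Omega(\log n)$, we can then choose a constant $\gamma\in(0,1)$ with $k(2\gamma^\eta)^\Delta=o(1)$.

Apply \eqref{eq:rate} to $c_1,c_2,c_3,c_4$ with $\lambda=\theta,\ 1-\theta,\ \theta,\ 1$, using $\beta'$ and $\eps/2$ in the case of $c_3$. The probabilities in \eqref{eq:t1}, \eqref{eq:t2}, \eqref{eq:t3} and \eqref{eq:t4} are then $o(1/k)$, $o(k/n)$, $o(1/k)$ and $o(1/n)$, respectively. By Markov's inequality, w.h.p.\ all of the following hold:
\begin{enumerate}
\item[(i)] every infected individual survives;
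\item[(ii)] $|\PD|\le\gamma\beta k$;
\item[(iii)] $\vS_x\ge(\beta+\eta)\Delta$ for every $x\in V_1$;
\item[(iv)] $\vS_x<\beta\Delta$ for every $x\in\PD$.
\end{enumerate}

No test is free for two different infected individuals. So (iii) gives $|F^+|\ge\sum_{x\in V_1}\vS_x\ge\beta k\Delta$, while (ii) gives $|\vU|\le\gamma\beta k\Delta$. Thus $|\vU|\le\gamma|F^+|$ w.h.p., and Lemma~\ref{lem:sym} shows that w.h.p.\ we also have
\begin{enumerate}
\item[(v)] $|\partial x\cap\vU|<\eta\Delta$ for every $x\in V_1$.
\end{enumerate}

Assume (i)--(v). By (i), the first step labels only healthy individuals, and \eqref{eq:sandwich} applies. Every healthy survivor has $\vP_x\le\vS_x<\beta\Delta$ by (iv), and so is labelled healthy. Every infected individual has $\vP_x\ge\vS_x-|\partial x\cap\vU|>\beta\Delta$ by (iii) and (v), and so is labelled infected. Hence noisy \DD\ outputs $\SIGMA$.
\end{proof}

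\end{document}
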